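\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vA}{\mathcal{A}}
\newcommand{\vC}{\mathcal{C}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\vI}{\mathcal{I}}
\newcommand{\vS}{\mathcal{S}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\I}{\operatorname{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Mod}{\operatorname{MCG}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Big normal subgroups]{Big normal subgroups: isomorphism and commensuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a surface of infinite type and let $N$ be a non-discrete normal subgroup of its extended mapping class group $\Mod^\pm(\Sigma)$. We prove that the automorphism group and the abstract commensurator of $N$ are both $\Mod^\pm(\Sigma)$, and that $N$ determines $\Sigma$. This extends the known result for the Torelli group to the whole Johnson filtration and to every uncountable normal subgroup. It also completes the proof of a conjecture of McLeay: all nontrivial normal subgroups of $\Mod^\pm(\Sigma)$ are geometric if and only if $\Sigma$ has no nondisplaceable subsurface of finite type.
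\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type without boundary. We write $\Mod^\pm(\Sigma)$ for the group of isotopy classes of homeomorphisms of $\Sigma$, and $\Mod(\Sigma)$ for its orientation-preserving subgroup. Both carry the quotient of the compact-open topology. Thus a subgroup is \emph{non-discrete} exactly when, for every finite-type subsurface $S$, one of its nontrivial elements can be represented by the identity on $S$.

A normal subgroup $N$ of $\Mod^\pm(\Sigma)$ is \emph{geometric} if the conjugation map $\Mod^\pm(\Sigma)\to\Aut N$ is an isomorphism. Aramayona, Ghaswala, Kent, McLeay, Tao and Winarski \cite{AGKMTW} proved that the Torelli group $\vI(\Sigma)$ is geometric, and that its abstract commensurator is also $\Mod^\pm(\Sigma)$. We show that the only feature of the Torelli group needed for this is that it is not discrete.

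\subsection*{Commensurations}
Our main result compares normal subgroups for two possibly different surfaces.

\begin{thm}\label{thm.main}
Let $\Sigma$ and $\Sigma'$ be connected orientable surfaces of infinite type without boundary. Let $N$ be a non-discrete normal subgroup of $\Mod(\Sigma)$ or of $\Mod^\pm(\Sigma)$, and let $N'$ be any normal subgroup of $\Mod(\Sigma')$ or of $\Mod^\pm(\Sigma')$. For every isomorphism $\psi\colon G\to G'$ between finite-index subgroups $G<N$ and $G'<N'$ there is a homeomorphism $h\colon\Sigma\to\Sigma'$, unique up to isotopy, such that
\[\psi(g)=hgh^{-1}\qquad\text{for all } g\in G.\]
\end{thm}

There is no hypothesis on the genus, on the space of ends, or on the topological types of the supports of elements of $N$, and $\psi$ is not assumed continuous. The abstract commensurator $\Comm N$ consists of the isomorphisms between finite-index subgroups of $N$, taken up to agreement on a finite-index subgroup. We obtain:

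\begin{cor}\label{cor.comm}
If $N$ is a non-discrete normal subgroup of $\Mod^\pm(\Sigma)$, then
\[\Comm N\cong\Aut N\cong\Mod^\pm(\Sigma)\]
by the natural maps. This applies to every uncountable normal subgroup, to every term of the Johnson filtration, and to every term of the lower central and derived series of $\vI(\Sigma)$.
\end{cor}

\subsection*{Nondisplaceable subsurfaces}
Following Mann--Rafi \cite{MR}, a connected subsurface $S$ is \emph{nondisplaceable} if $f(S)\cap S\neq\emptyset$ for every homeomorphism $f$ of $\Sigma$. McLeay \cite[Conjecture 1.1]{McLeay} conjectured the following statement.

\begin{cor}\label{cor.mcleay}
Every nontrivial normal subgroup of $\Mod^\pm(\Sigma)$ is geometric if and only if $\Sigma$ has no nondisplaceable subsurface of finite type.
\end{cor}

The ``only if'' direction is due to Horbez--Qing--Rafi \cite{HQR}, who construct free normal subgroups. McLeay proved the ``if'' direction for the sphere minus a Cantor set, and to our knowledge it was open for all other surfaces, including the Loch Ness monster, the ladder and the flute.

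On a surface without nondisplaceable subsurfaces of finite type, every nontrivial normal subgroup is non-discrete. On any other surface, Corollary \ref{cor.mcleay} shows that non-discreteness cannot be dropped from Theorem \ref{thm.main}. We do not determine which of the discrete normal subgroups are geometric.

\subsection*{Historical context and idea of proof}
In finite type, Brendle--Margalit \cite{BMmeta} and McLeay \cite{McLeayFinite} proved that normal subgroups with elements of sufficiently small support are geometric. In infinite type, Bavard--Dowdall--Rafi \cite{BDR} proved Theorem \ref{thm.main} when $N$ and $N'$ are full or pure mapping class groups. The results closest to ours are those of \cite{AGKMTW} and \cite{McLeay} quoted above; the latter paper also suggests that the Johnson filtration should be geometric.

As in all of these works, the outline is Ivanov's \cite{Ivanov97}: an isomorphism of groups induces an isomorphism of combinatorial objects, and these objects are rigid. We detect finite support by counting conjugates, as in \cite{BDR,McLeay}, and we detect subsurfaces by a variant of the basic subgroups of \cite{BMmeta}. The difficulty is that we have no control over the subsurfaces which appear. For all we know, they have large complexity and all separate two given ends.

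Non-discreteness provides an end $x$ near which $N$ has nontrivial elements. From commutation in $N$ we recover a lattice of multicurves that cut off $x$. These are dividing sets in the sense of \cite{BMmeta}, and the lattice is a relative of the lattice of cut-curves of Bessis and Crisp--McCammond; see \cite[Section 5]{Haettel}. The main new step is to recognize \emph{arcs} as the maximal members of a family of subsets of this lattice. Arcs let us encode a small separating curve by two large curves that cross twice, in the spirit of the sharing pairs of \cite{BM}. Kida's theorem on separating curves \cite{Kida} then gives homeomorphisms defined on neighborhoods of $x$. To assemble them, we show that they agree on handles or on thrice-punctured disks, and we run the argument a second time with these as the given subsurfaces.

\section{Definitions}\label{sec.defs}

Here we fix terminology and collect the known results that we use.

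\subsection{Curves and domains}
A \emph{puncture} is an isolated planar end. We give $\Sigma$ a complete hyperbolic metric in which it is a union of geodesic pairs of pants, the punctures being cusps. A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a finite union of disjoint curves. Two geodesic laminations \emph{cross} if they have a transverse intersection. We use the classification of surfaces \cite{Richards} freely.

A \emph{domain} is a component of the complement of a possibly empty multicurve. Domains are open, so the curves lying in a domain $V$ are exactly the essential curves of the surface $V$. A domain \emph{contains} an end if it contains a neighborhood of that end. The \emph{span} of two crossing curves, or of two intersecting domains, is the smallest domain containing both. A domain disjoint from both is disjoint from their span. A finite-type domain is \emph{principal} if its boundary curves are separating and its complementary domains have infinite type. Principal domains exhaust $\Sigma$.

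A \emph{block} is a component of the complement of a separating curve. A \emph{piece} is a block or a once-punctured disk. If an arc $\zeta$ joins a domain $K$ to a disjoint piece $Z$, then $K+_\zeta Z$ denotes the domain isotopic to a regular neighborhood of $\ol K\cup\zeta\cup\ol Z$.

Arcs are simple, and their endpoints may slide along the boundary. Any two arcs joining two given boundary components of a surface are connected by a sequence of such arcs in which consecutive terms are disjoint. Indeed, follow the first arc until it first hits the second, and then follow the second. The result can be made disjoint from the second arc, and has fewer intersections with the first.

\subsection{Finitely supported mapping classes}
A mapping class is \emph{supported on} $V$ if it has a representative that is the identity outside $V$. It is \emph{finitely supported} if $V$ can be taken to have finite type. There are only countably many such classes.

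By the Alexander method \cite{HMVAlex}, a mapping class of an infinite-type surface that fixes every curve is trivial. Hence, if $S$ is principal, a class fixing every curve outside $\ol S$ is supported on $S$. We also need the following standard facts; see \cite{FM,Ivanov92}, and \cite{MM} for the annular projections behind the second half of (F2).

\begin{itemize}
\item[(F1)] If curves $b$ and $c$ cross, then $T_c^{\pm3}T_b^{\pm3}$ is pseudo-Anosov on their span for all choices of signs. If $b$ and $c$ are distinct and disjoint and $e$ crosses $b$, then $T_c^{\pm3}T_b^{-3}(e)$ crosses $e$.
\item[(F2)] Let a multicurve $\mu$ cross a curve $d$. Then $\I(T_d^n\mu,e)/n\to\I(\mu,d)\I(d,e)$ for every curve or arc $e$. If a multicurve $\tau$ also crosses $d$, then for all large $n$ every curve crossing $d$ crosses $\tau$ or $T_d^n\mu$.
\item[(F3)] A nontrivial finitely supported class $f$ has infinite order. Let $\lambda(f)$ be the union of its canonical reduction system and the attracting laminations of the pseudo-Anosov components of a power. Then $f$ moves every curve crossing $\lambda(f)$. If $f$ and $g$ have commuting nonzero powers, then $\lambda(f)$ and $\lambda(g)$ do not cross. If $\lambda(f)$ misses a domain $R$, then a nonzero power of $f$ commutes with every class supported on $R$.
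\item[(F4)] For every finitely generated group of finitely supported classes there are a finite-index subgroup $H_0$ and a multicurve $\mu$ with the following properties. The group $H_0$ preserves each curve of $\mu$ and each component of $\Sigma\sm\mu$. On each component it either acts trivially or induces a pseudo-Anosov class, the component having finite type in the latter case. Unless $H_0$ is abelian, it induces two independent pseudo-Anosov classes on some component.
\end{itemize}

\begin{lem}\label{lem.cross}
Let each of $\lambda_1,\lambda_2$ be a multicurve or a lamination $\lambda(f)$.
\begin{enumerate}
\item Suppose that both meet a finite-type domain $R$, and that a group $H$ preserves $R$ and induces two independent pseudo-Anosov classes on it. Then $h\lambda_2$ crosses $\lambda_1$ for some $h\in H$.
\item Suppose that both meet a domain $V$ which is not a pair of pants. Then $h\lambda_2$ crosses $\lambda_1$ for some product $h$ of twists about curves in $V$.
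\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $\varphi\in H$ pseudo-Anosov on $R$ whose two laminations are not components of $\lambda_1$ or $\lambda_2$. These laminations fill $R$, so they cross both $\lambda_i$. Thus $\varphi^k\lambda_2$ accumulates on the attracting lamination, and crosses $\lambda_1$ for large $k$. For (2), apply (1) to a sufficiently large finite-type domain in $V$.
\end{proof}

\begin{lem}\label{lem.determine}
Let $V$ be a domain, and consider a nonempty family of nonempty multicurves in $V$ that is invariant under twists about curves in $V$. A mapping class of the surface $V$ that fixes each member of the family fixes every curve in $V$.
\end{lem}

\begin{proof}
Given a curve $c$, Lemma \ref{lem.cross} provides a member $\mu$ crossing $c$. If $f$ fixes all $T_c^n\mu$, then (F2) gives $\I(c,e)=\I(c,f(e))$ for every curve $e$. So $f(c)=c$.
\end{proof}

\subsection{Curve graphs}
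The \emph{curve graph} has a vertex for each curve and an edge for each pair of disjoint curves. The \emph{separating curve graph} is the subgraph spanned by the separating curves.

\begin{thm}[{\cite[Theorem 1.3]{BDR}, \cite{HMV}}]\label{thm.curves}
Every isomorphism between the curve graphs of two infinite-type surfaces is induced by a homeomorphism.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Kida}; \cite{Korkmaz} in genus zero}]\label{thm.kida}
If $P$ has finite type and $\chi(P)\le-4$, then every automorphism of its separating curve graph is induced by a homeomorphism.
\end{thm}

The largest clique in this last graph has $|\chi(P)|-1$ vertices. In infinite type there are cliques of every finite size.

\subsection{Systems of regions}
The following notion replaces the Torelli complex of \cite{AGKMTW}.

\begin{defn}
A \emph{system of regions} on $\Sigma$ is a set $\vV$ with a map $v\mapsto R_v$ onto a nonempty $\Mod(\Sigma)$-invariant family of finite-type domains, none of which is a pair of pants. The domains $R_v$ are the \emph{regions}. We say that $v$ and $w$ \emph{overlap} if $R_v\cap R_w\neq\emptyset$. An \emph{isomorphism} of systems is a bijection that preserves overlapping in both directions.
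\end{defn}

For a domain $V$ put $\vV(V)=\{v\mid R_v\subset V\}$, and call $V$ \emph{large} if this set is nonempty. An end is \emph{active} if each of its neighborhoods contains a region. An active end is not a puncture, so finitely supported classes fix it.

A permutation $\pi$ of $\vV$ \emph{covers} a mapping class $g$ if $R_{\pi v}=g(R_v)$ for all $v$. An isomorphism $\Psi\colon\vV\to\vV'$ \emph{intertwines} $g$ and $g'$ if both are finitely supported and there is a permutation $\pi$ covering $g$ such that $\Psi\pi\Psi^{-1}$ covers $g'$.

\begin{lem}\label{lem.fill}
Let $V$ be a large domain.
\begin{enumerate}
\item Every domain meeting $V$ meets a region contained in $V$.
\item Any two members of $\vV(V)$ overlap a common member of $\vV(V)$.
\item If $V$ has finite type, then it is the span of two intersecting regions.
\end{enumerate}
\end{lem}

\begin{proof}
If a domain meets $V$ and does not contain it, then one of its boundary curves meets $V$. So (1) follows from Lemma \ref{lem.cross}. For (2) and (3), take a finite-type domain $S\subset V$ containing the given regions, with $S=V$ in (3). Let $\varphi$ be pseudo-Anosov on $S$, and let $c$ be a curve in a region $R\subset S$. Any given curve in $S$ spans $S$ together with $\varphi^k(c)$ once $k$ is large. The region $\varphi^k(R)$ therefore proves both statements.
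\end{proof}

\section{Rigidity of systems of regions}\label{sec.rigidity}

This section is devoted to the combinatorial statement behind Theorem \ref{thm.main}.

\begin{thm}\label{thm.system}
Let $\Psi\colon\vV\to\vV'$ be an isomorphism between systems of regions on $\Sigma$ and $\Sigma'$, and suppose that $\vV$ has an active end. Then there is a homeomorphism $h\colon\Sigma\to\Sigma'$ such that $hgh^{-1}=g'$ whenever $\Psi$ intertwines $g$ and $g'$.
\end{thm}

We fix $\Psi$ and an active end $x$.

\subsection{The lattice of cuts}
A \emph{cut} is a multicurve $\sigma$ with exactly two complementary components, its \emph{sides}, such that each curve of $\sigma$ is adjacent to both. A cut containing a separating curve consists of that curve alone. Write $U_\sigma$ for the side containing $x$, which is always large, and $K_\sigma$ for the other side.

Let $\vD$ be the set of cuts for which $K_\sigma$ is large, and let $\vS\subset\vD$ consist of the single curves. We write $\sigma\le\tau$ if $K_\sigma\subset K_\tau$, and $[\sigma,\tau]$ for the corresponding interval. Finitely supported classes act on $\vD$ by order automorphisms.

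Fix $m\in\vD$ and let $\sigma,\tau\ge m$. With a base point in $K_m$, we have $\sigma\le\tau$ if and only if $\pi_1K_\sigma\le\pi_1K_\tau$. Let $X$ be the component of $K_\sigma\cap K_\tau$ containing $K_m$. It is locally convex. Its complement is connected, because $U_\sigma\cup U_\tau$ is connected and is adjacent to every other component of $K_\sigma\cap K_\tau$. Straightening the frontier of $X$ therefore gives a cut, which crosses neither $\sigma$ nor $\tau$ and bounds the largest domain contained in $X$. This cut is the meet $\sigma\wedge\tau$. In the same way, the component of $U_\sigma\cap U_\tau$ containing $x$ gives the join $\sigma\vee\tau$.

Thus the cuts above $m$ form a lattice. Inside an interval, every argument has a \emph{dual}, obtained by exchanging $K$ with $U$ and meets with joins.

\begin{prop}\label{prop.cuts}
There are an active end $x'$ of $\Sigma'$ and an order isomorphism $\sigma\mapsto\sigma'$ from $\vD$ to the poset $\vD'$ defined by $x'$, such that
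\[\Psi(\vV(U_\sigma))=\vV'(U_{\sigma'})\quad\text{and}\quad\Psi(\vV(K_\sigma))=\vV'(K_{\sigma'}).\]
It carries $\vS$ onto $\vS'$. If $\Psi$ intertwines $g$ and $g'$, then $(g\sigma)'=g'\sigma'$.
\end{prop}

\begin{proof}
Consider cuts with two large sides. By Lemma \ref{lem.fill}(1), a region lies in one side exactly when it meets no region in the other, and inclusions between sides are equivalent to inclusions between the sets $\vV(\cdot)$.

Let $\sigma\in\vD$. Choose a large finite-type domain $S\subset K_\sigma$ with $\sigma\subset\partial S$, and overlapping $v,w$ whose regions span $S$. The members of $\vV$ that overlap neither $v$ nor $w$ are those lying in the complementary domains of $S$. By Lemma \ref{lem.fill}(2), two of them lie in the same domain exactly when they overlap a common such member. Hence $\Psi(\vV(U_\sigma))=\vV'(U')$ for a complementary domain $U'$ of the span $S'$ of the regions of $\Psi v$ and $\Psi w$. The frontier of $U'$ is a cut $\sigma'$, whose other side $K'$ contains $S'$ and so is large. By the first paragraph, $\Psi(\vV(K_\sigma))=\vV'(K')$, and the assignment is well defined and respects inclusion.

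Choose $\sigma_1<\sigma_2<\cdots$ in $\vS$ whose sides $U_n=U_{\sigma_n}$ form a neighborhood basis of $x$. Every region is disjoint from some $U_n$. So every region of $\Sigma'$ is disjoint from one of the corresponding sides $U_n'$, and by Lemma \ref{lem.fill}(3) so is every compact set. The $U_n'$ are nested and connected, with compact boundary, so they form a neighborhood basis of an end $x'$, which is active. Each side $U'$ as above contains some $U_n'$, and hence contains $x'$. Applying the same construction to $\Psi^{-1}$ gives the inverse map. The claim about $g$ and $g'$ is immediate.

It remains to characterize $\vS$ within $\vD$. We claim that $\sigma\notin\vS$ if and only if there are $\sigma<\rho<\tau$ such that $\rho$ has a unique complement in the lattice $[\sigma,\tau]$.

Suppose that $\sigma$ has two distinct curves. Attach to them, along disjoint arcs, two disjoint pieces in $U_\sigma$ not containing $x$. Attaching one piece gives cuts $\rho_1$ and $\rho_2$, and attaching both gives $\tau$. The subsurface between $\sigma$ and $\tau$ has two components, so $[\sigma,\tau]=[\sigma,\rho_1]\times[\sigma,\rho_2]$. The only complement of $\rho_1$ is therefore $\rho_2$.

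Conversely, let $\sigma\in\vS$ and suppose that $\rho$ has a unique complement $\rho^*$ in $[\sigma,\tau]$. The twist about any curve of $\rho$ fixes $\sigma$, $\rho$ and $\tau$, hence also $\rho^*$. So $\rho$ and $\rho^*$ do not cross. Since $\rho\wedge\rho^*=\sigma$, the separating curve $\sigma$ belongs to $\rho$ or to $\rho^*$. Thus $\rho=\sigma$ or $\rho^*=\sigma$, and in the second case $\rho=\tau$.
\end{proof}

From now on the roles of $\Sigma$ and $\Sigma'$ are symmetric.

\subsection{Transversals and frames}
For $m<s$ in $\vS$ put $M(m,s)=U_m\cap K_s$. Call $[m,s]$ \emph{wide} if $M(m,s)$ is not a once-punctured annulus. A \emph{transversal} of a wide interval is an isotopy class $\delta$ of arcs across $M(m,s)$ from $m$ to $s$. Cutting $M(m,s)$ along $\delta$ leaves a block $Y(\delta)$. The curves $m$, $s$ and $\partial Y(\delta)$ bound a pair of pants, so $\delta$ is the only transversal disjoint from $\partial Y(\delta)$. Define
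\[\vA(\delta)=\{\rho\in[m,s]\mid \rho\text{ can be isotoped to meet $\delta$ exactly once}\}.\]
These sets have three basic properties.
\begin{itemize}
\item[(A1)] The set $\vA(\delta)$ is invariant under the twist about $\partial Y(\delta)$, and contains a cut crossing $\partial Y(\delta)$.
\item[(A2)] If $\rho$ crosses a curve $d$ in $M(m,s)$ and $T_d^n\rho\in\vA(\delta)$ for all $n$, then $\delta$ misses $d$.
\item[(A3)] If $\vA(\delta_1)\subset\vA(\delta_2)$, then $\delta_1=\delta_2$.
\end{itemize}
To find the cut in (A1), note that $Y(\delta)$ contains a smaller piece or a nonseparating curve. Attach the piece, or a neighborhood of the curve, to $K_m$ along an arc missing $\delta$. Property (A2) follows from (F2), and (A3) follows from (A1) and (A2). By (A1), an interval with endpoints in $\vS$ is wide exactly when it has more than two elements.

\begin{defn}
A \emph{frame} for a block $Y$ consists of curves $m<j$ in $\vS$ with $\ol Y\subset M(m,j)$, and disjoint arcs $\gamma$ and $\beta$ in $M(m,j)\sm Y$ joining $m$ and $j$, respectively, to $\partial Y$. We require that cutting $M(m,j)\sm\ol Y$ along $\gamma\cup\beta$ leaves a piece $Z$ rather than a disk.
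\end{defn}

A frame determines curves $s,t\in\vS$ by
\[K_s=K_m+_\gamma Y,\qquad U_t=U_j+_\beta Y,\]
and the last requirement says that $s\neq j$. It also determines transversals $\delta$ of $[m,s]$ and $\varepsilon$ of $[t,j]$ with $Y(\delta)=Y(\varepsilon)=Y$. The next lemma shows that the lattice detects this equality.

\begin{lem}\label{lem.frame}
Let $[m,s]$ and $[t,j]$ be wide intervals with $m\le t$ and $s\le j$, and let $\delta$ and $\varepsilon$ be transversals of them. Consider the condition
\begin{equation}\tag{$*$}
\begin{gathered}
\rho\mapsto\rho\vee t\ \text{ and }\ \rho\mapsto\rho\wedge s\ \text{ are mutually inverse}\\
\text{bijections between $\vA(\delta)$ and $\vA(\varepsilon)$.}
\end{gathered}
\end{equation}
If the data come from a frame, then $(*)$ holds. If $(*)$ holds, then $Y(\delta)=Y(\varepsilon)$.
\end{lem}

\begin{proof}
In a frame, $m$, $\partial Y$, $j$ and $\partial Z$ bound a four-holed sphere. Complete $\gamma,\beta$ to a cycle of four disjoint arcs by adding $\eta$ from $j$ to $\partial Z$ and $\zeta$ from $\partial Z$ to $m$. Then $K_t=K_m+_\zeta Z$ and $U_s=U_j+_\eta Z$. The transversals $\delta$ and $\varepsilon$ are the parts of $\zeta$ and $\eta$ in $M(m,s)$ and $M(t,j)$.

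Let $\rho\in\vA(\delta)$, isotoped to meet $\zeta$ once. Define $\rho^+$ by attaching $Z$ to $K_\rho$ along the rest of $\zeta$. This cut meets $\eta$ once, near $\partial Z$, so $\rho^+\in\vA(\varepsilon)$. With a base point in $K_m$ we have
\[\pi_1K_{\rho^+}=\pi_1K_\rho*\pi_1Z\ \le\ \pi_1K_s*\pi_1Z=\pi_1K_j.\]
So $\pi_1K_{\rho^+}$ is generated by $\pi_1K_\rho$ and $\pi_1K_t$, and it intersects $\pi_1K_s$ in $\pi_1K_\rho$. Hence $\rho\vee t=\rho^+$ and $\rho^+\wedge s=\rho$. The dual argument handles the other composition, and $(*)$ follows.

Now assume $(*)$. Put $d=\partial Y(\delta)$ and $T=T_d$, and choose $\rho\in\vA(\delta)$ crossing $d$. The cuts $\kappa_n=T^n\rho\vee t$ are pairwise distinct elements of $\vA(\varepsilon)$.

Suppose that $t$ crosses $d$. The cut $\kappa_n$ crosses neither $t$ nor $T^n\rho$, so by (F2) it does not cross $d$ when $n$ is large. Then $T$ fixes $\kappa_n$. It follows that $\kappa_n\ge T^k\rho$, and so $\kappa_n\ge\kappa_k$, for every $k$. Hence $\kappa_n$ is eventually constant, a contradiction.

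Therefore $T$ fixes $t$, and $\kappa_n=T^n\kappa_0$. As these cuts are distinct, $\kappa_0$ crosses $d$. Since $d$ crosses neither $t$ nor $j$, it lies in $M(t,j)$, and it misses $\varepsilon$ by (A2). The block $Y(\delta)$ contains neither $K_m$ nor $x$, so it lies in $M(t,j)\sm\varepsilon$. Thus $Y(\delta)\subset Y(\varepsilon)$, and the dual argument gives the opposite inclusion.
\end{proof}

We can now recognize transversals from the order alone.

\begin{lem}\label{lem.transversal}
Let $[m,s]$ be wide. The sets $\vA(\delta)$ are exactly the maximal members, under inclusion, of the family
\[\vC(\tau)=\{\rho\wedge s\mid\rho\ge\tau\},\qquad\text{where }\tau\ge m\text{ and }\tau\not\le s.\]
\end{lem}

\begin{proof}
We first show that each $\vC(\tau)$ lies in some $\vA(\delta)$. For $\rho\ge m$ let $X_\rho$ be the component of $K_\rho\cap K_s$ containing $K_m$. Since $\tau\not\le s$, we have $X_\tau\neq K_\tau$, so the frontier of $X_\tau$ contains a point of $s\cap K_\tau$. Join $m$ to this point by a transversal $\delta$ with interior in $X_\tau$. If $\rho\ge\tau$, then $X_\rho\supset X_\tau$. The frontier of $X_\rho$, pushed slightly into $X_\rho$, is isotopic to $\rho\wedge s$ and meets $\delta$ once. Thus $\vC(\tau)\subset\vA(\delta)$.

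Next, let $\delta$ be any transversal, and write $K_s=K_m+_\gamma Y(\delta)$. Choose $j>s$ in $\vS$ and an arc $\beta$ from $j$ to $\partial Y(\delta)$ missing $\gamma$. This is a frame, and its curve $t$ satisfies $t\ge m$ and $t\not\le s$. Lemma \ref{lem.frame} gives $\vA(\delta)\subset\vC(t)$. By the first paragraph and (A3), equality holds. So every $\vA(\delta)$ belongs to the family, and the lemma follows from (A3).
\end{proof}

Consequently, for each wide interval $[m,s]$ there is a bijection $\delta\mapsto\delta'$ from its transversals to those of $[m',s']$, such that $\vA(\delta)$ is carried onto $\vA(\delta')$.

\subsection{Local homeomorphisms}
We next recover the surface on the $x$-side of each curve of $\vS$.

\begin{prop}\label{prop.local}
For each $m\in\vS$ there is a homeomorphism $h_m\colon U_m\to U_{m'}$, unique up to isotopy, such that $h_m(\tau)=\tau'$ for all $\tau\in\vS$ with $\tau>m$. It takes the ends $m$ and $x$ of $U_m$ to $m'$ and $x'$. Moreover:
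\begin{enumerate}
\item if $m\le n$ in $\vS$, then $h_m$ and $h_n$ agree on the curves in $U_n$;
\item if $\Psi$ intertwines $g$ and $g'$, then $h_{gm}(gc)=g'h_m(c)$ for all curves $c$ in $U_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem.determine} and the Alexander method, and it implies (1) and (2). The statement about ends holds because the curves $\tau$ include a nested sequence converging to $x$, and $m$ is the only end that all of them separate from $x$. We prove existence in three steps.

Call a block in $U_m$ \emph{lateral} if it does not contain $x$. A separating curve in $U_m$ either belongs to $\vS$ or bounds a lateral block.

\emph{Step 1: lateral blocks.} Let $Y$ be lateral. An arc $\gamma$ from $m$ to $\partial Y$ determines $s\in\vS$ by $K_s=K_m+_\gamma Y$, and a transversal $\delta$ of $[m,s]$ with $Y(\delta)=Y$. Put $Y'=Y(\delta')$. If $\gamma$ is part of a frame, then $(*)$ holds in $\vD$, hence in $\vD'$, and Lemma \ref{lem.frame} gives
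\begin{equation}\label{eq.frame}
Y'=Y(\delta')=Y(\varepsilon').
\end{equation}

We claim that $Y'$ does not depend on $\gamma$. It is enough to compare two disjoint arcs $\gamma_1$ and $\gamma_2$. Choose $j\in\vS$ close to $x$. Each component of $M(m,j)\sm(\ol Y\cup\gamma_1\cup\gamma_2)$ is adjacent to $\partial Y$, so some arc $\beta$ from $j$ to $\partial Y$ misses both $\gamma_i$. We obtain two frames with the same $t$ and $\varepsilon$, and \eqref{eq.frame} proves the claim. The same construction for $\Psi^{-1}$ gives an inverse map, so $Y\mapsto Y'$ is a bijection between lateral blocks.

\emph{Step 2: inclusions.} For $\tau\in\vS$ with $\tau>m$ we claim that
\begin{equation}\label{eq.sides}
Y\subset K_\tau\iff Y'\subset K_{\tau'},\qquad Y\subset U_\tau\iff Y'\subset U_{\tau'}.
\end{equation}
If $Y\subset K_\tau$, choose $\gamma$ in $K_\tau$. Then $s\le\tau$, so $Y'\subset K_{s'}\subset K_{\tau'}$. If $Y\subset U_\tau$, choose a frame with $j$ and $\beta$ in $U_\tau$. Then $t\ge\tau$, so $Y'\subset U_{t'}\subset U_{\tau'}$ by \eqref{eq.frame}. The converses follow by symmetry.

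Lateral blocks $Y_1$ and $Y_2$ are disjoint exactly when $Y_1\subset K_\tau$ and $Y_2\subset U_\tau$ for some such $\tau$. Also, $Y_1\subset Y_2$ exactly when $Y_1\subset K_\tau$ for every such $\tau$ with $Y_2\subset K_\tau$. Indeed, if $Y_1\not\subset Y_2$, then $\partial Y_1$ meets the domain $U_m\sm\ol{Y_2}$, and by Lemma \ref{lem.cross} it crosses one of these curves $\tau$. So $Y\mapsto Y'$ preserves disjointness and inclusion. Together with \eqref{eq.sides}, this shows that $\tau\mapsto\tau'$ and $\partial Y\mapsto\partial Y'$ define an isomorphism between the separating curve graphs of $U_m$ and $U_{m'}$.

A lateral block containing no smaller block is a one-holed torus or a twice-punctured disk. It is a torus exactly when the interval $[m,s]$ of Step 1 contains a cut outside $\vS$. So one-holed tori correspond to one-holed tori.

\emph{Step 3: all curves.} The surface $U_m$ is exhausted by finite-type domains
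\[P=M(m,j)\sm(\ol{Y_1}\cup\dots\cup\ol{Y_k}),\qquad\chi(P)\le-4,\]
where the $Y_i$ are disjoint lateral blocks in $M(m,j)$. Define $P'$ in the same way from $j'$ and the $Y_i'$. By Step 2, our isomorphism restricts to one between the separating curve graphs of $P$ and $P'$. Comparing cliques shows that $P'$ has finite type and that $\chi(P')=\chi(P)$. Counting disjoint one-holed tori shows that the genera agree. So $P$ and $P'$ are homeomorphic, and by Theorem \ref{thm.kida} the restriction is induced by a homeomorphism $h_P\colon P\to P'$.

If $P\subset P_1$, then $h_{P_1}$ takes $P$ to $P'$, and by Lemma \ref{lem.determine} it agrees with $h_P$ on all curves in $P$. By symmetry, the domains $P'$ exhaust $U_{m'}$. So the maps $h_P$ define an isomorphism between the curve graphs of $U_m$ and $U_{m'}$, and Theorem \ref{thm.curves} provides $h_m$.
\end{proof}

\subsection{Assembling the local homeomorphisms}
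The maps $h_m$ are easy to assemble if $K_m$ can be chosen close to $x$.

\begin{prop}\label{prop.glue}
Theorem \ref{thm.system} holds if every neighborhood of $x$ contains a large block that does not contain $x$.
\end{prop}

\begin{proof}
The hypothesis says that for every $n\in\vS$ there is $m\in\vS$ with $K_m\subset U_n$. By Proposition \ref{prop.cuts} it also holds at $x'$.

For a curve $c$, let $V_c$ be the component of $\Sigma\sm c$ containing $x$. Choose $m\in\vS$ with $\ol{K_m}\subset V_c$, and put $\Phi(c)=h_m(c)$. To compare two choices $m_1,m_2$, take a third choice $m_3$ with $\ol{K_{m_3}}$ disjoint from $\ol{K_{m_1}}$ and $\ol{K_{m_2}}$. For $i=1,2$, joining $K_{m_i}$ to $K_{m_3}$ by an arc in $V_c$ gives $n\in\vS$ with $n\ge m_i,m_3$ and $c\subset U_n$. So $h_{m_i}(c)=h_n(c)=h_{m_3}(c)$, and $\Phi$ is well defined.

One choice of $m$ serves for any two curves, so $\Phi$ is injective and preserves disjointness in both directions. Given a curve $c'$ in $\Sigma'$, choose $m$ with $\ol{K_{m'}}$ in the component of $\Sigma'\sm c'$ containing $x'$. Then $c=h_m^{-1}(c')$ does not separate $m$ from $x$, so $\Phi(c)=c'$.

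By Theorem \ref{thm.curves}, $\Phi$ is induced by a homeomorphism $h$. If $\Psi$ intertwines $g$ and $g'$, then $\Phi(gc)=g'\Phi(c)$ for all $c$ by Proposition \ref{prop.local}(2). Hence $hgh^{-1}=g'$.
\end{proof}

In general we pass to a new system that satisfies this hypothesis. Suppose that $x$ is accumulated by genus, or else is planar and accumulated by punctures. A \emph{tile} is a block homeomorphic to a one-holed torus in the first case, and to a thrice-punctured disk in the second. For a tile $Y$ put
\[\vS(Y)=\{m\in\vS\mid Y\subset U_m\},\]
and let $\sim_Y$ be the equivalence relation on $\vS(Y)$ generated by $\le$. By Proposition \ref{prop.local}(1), the tile $h_m(Y)$ depends only on the class of $m$. We do not show that there is only one class; the following weaker statement suffices.

\begin{lem}\label{lem.tiles}
The set $\vS(Y)$ is nonempty. If $Y$ and $Z$ are disjoint tiles, $m\in\vS(Y)$ and $n\in\vS(Z)$, then some $\ell\in\vS(Y)\cap\vS(Z)$ satisfies $\ell\sim_Ym$ and $\ell\sim_Zn$.
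\end{lem}

\begin{proof}
Fix $m_0\in\vS$. Let $V\subset U_{m_0}$ be a block containing $x$, with $\ol V$ disjoint from the closures of the given tiles. Take it so small that $U_{m_0}\sm V$ has genus at least two in the first case, and at least six punctures in the second. Call a block $U\supset V$ a \emph{slight enlargement} if it arises from $V$ by adding at most two handles in the first case, or at most six punctures in the second. A finitely supported class carries such a block into $U_{m_0}$, so $\partial U\in\vS$.

In particular, every arc $\beta$ from $\partial V$ to $\partial Y$ gives $m_\beta\in\vS(Y)$ with $U_{m_\beta}=V+_\beta Y$. This proves the first claim. Call arcs $\beta_1$ and $\beta_2$ \emph{equivalent} if $m_{\beta_1}\sim_Ym_{\beta_2}$. This holds whenever $V\cup Y\cup\beta_1\cup\beta_2$ lies in a slight enlargement. We use the same terminology for $Z$.

Shrinking $V$, we may assume that $\ol V\subset U_m\cap U_n$. Choose $\beta$ from $\partial V$ to $\partial Y$ in $U_m$, and $\zeta$ from $\partial V$ to $\partial Z$ in $U_n$. Then $m\le m_\beta$, and likewise for $n$ and $\zeta$. It suffices to replace $\beta$ and $\zeta$ by equivalent arcs so that $\beta\cup Y$ and $\zeta\cup Z$ are disjoint. For then a neighborhood of $V\cup\beta\cup Y\cup\zeta\cup Z$ is a slight enlargement, and its boundary is the required $\ell$.

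In the first case we show that all arcs from $\partial V$ to $\partial Y$ are equivalent; the same then holds for $Z$. It is enough to treat disjoint arcs $\beta_1,\beta_2$. Suppose that their union does not separate $\Omega=\Sigma\sm(V\cup Y)$. Then a neighborhood of $V\cup Y\cup\beta_1\cup\beta_2$ has two boundary curves, and joining these by a band gives a slight enlargement. Suppose instead that the union separates $\Omega$. Since $\Omega$ contains $Z$, one of the two parts has positive genus. That part contains an arc $\beta_3$ such that neither $\beta_1\cup\beta_3$ nor $\beta_2\cup\beta_3$ separates $\Omega$, and the previous case applies twice.

In the second case, two disjoint arcs that cobound a once-punctured strip are equivalent. So pushing an arc across a puncture does not change its class. If the punctures of $Y$ are filled in, then $Y$ becomes a disk; hence we can push $\zeta$ off $Y$. If the punctures of $Z$ are filled in, then $\zeta\cup Z$ becomes a contractible finger attached to $\partial V$; hence we can then push $\beta$ off $\zeta\cup Z$.
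\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.system}]
Suppose first that $x$ is accumulated neither by genus nor by punctures. Then it has a neighborhood $V$ homeomorphic to a disk minus a Cantor set. Any two blocks properly contained in $V$ differ by a mapping class supported on $V$. Those containing $x$ are large, so all of them are, and Proposition \ref{prop.glue} applies.

Otherwise tiles are defined. The homeomorphisms $h_m$ show that $x'$ falls into the same case as $x$. Let $Y$ and $Z$ be disjoint tiles, $m\in\vS(Y)$ and $n\in\vS(Z)$. With $\ell$ as in Lemma \ref{lem.tiles}, we have $h_m(Y)=h_\ell(Y)$ and $h_n(Z)=h_\ell(Z)$. Therefore
\begin{equation}\label{eq.disjoint}
h_m(Y)\cap h_n(Z)=\emptyset.
\end{equation}
By symmetry, the maps $h_m^{-1}$ have the same property.

We claim that $h_m(Y)$ is independent of $m\in\vS(Y)$. Suppose that the tiles $Y_1'=h_{m_1}(Y)$ and $Y_2'=h_{m_2}(Y)$ differ. No tile properly contains another, so $Y_2'$ meets the complementary block of $Y_1'$. The tiles form a system of regions, so by Lemma \ref{lem.fill}(1) some tile $Z'$ is disjoint from $Y_1'$ and meets $Y_2'$. Choose $n'\in\vS'(Z')$ and put $Z=h_n^{-1}(Z')$. By \eqref{eq.disjoint} for the inverse maps, $Z$ is disjoint from $h_{m_1}^{-1}(Y_1')=Y$. By \eqref{eq.disjoint} again, $Z'=h_n(Z)$ is disjoint from $h_{m_2}(Y)=Y_2'$. This contradiction proves the claim.

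Thus $\Psi_1(Y)=h_m(Y)$ defines an isomorphism between the systems of tiles on $\Sigma$ and $\Sigma'$. By Proposition \ref{prop.local}(2), it intertwines every pair that $\Psi$ intertwines. Every neighborhood of $x$ contains a tile. So $x$ is active for the system of tiles, and Proposition \ref{prop.glue} applies to $\Psi_1$.
\end{proof}

\section{Abstract commensurators of normal subgroups}

In this section $N$ is a nontrivial normal subgroup of $\Mod(\Sigma)$ or of $\Mod^\pm(\Sigma)$, and $G<N$ has finite index. We write $G_\fin$ for the group of finitely supported elements of $G$. We construct a system of regions from the abstract group $G$ and then apply Theorem \ref{thm.system}.

\subsection{Regions of a normal subgroup}
An \emph{$N$-region} is a finite-type domain $R$ such that some element of $N$ is supported on $R$ and is pseudo-Anosov there. A power of that element lies in $G$. The family of $N$-regions is invariant under $\Mod(\Sigma)$.

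\begin{lem}\label{lem.regions}
If $f\in N$, and $b$ and $f(b)$ are distinct curves in a domain $V$, then $V$ contains an $N$-region. In particular, $N$-regions exist.
\end{lem}

\begin{proof}
The commutator $k=fT_b^3f^{-1}T_b^{-3}=T_{f(b)}^{\pm3}T_b^{-3}$ lies in $N$. If $b$ and $f(b)$ cross, then their span is an $N$-region by (F1). Otherwise, choose a curve $e$ in $V$ crossing $b$. By (F1), $k(e)$ crosses $e$, and the first case applies to $k$ and $e$.
\end{proof}

\begin{lem}\label{lem.active}
If $N$ is non-discrete, then some end has an $N$-region in each of its neighborhoods.
\end{lem}

\begin{proof}
Take an exhaustion by principal domains with $\ol{S_i}\subset S_{i+1}$. Some nontrivial $f\in N$ is the identity on $S_{i+1}$. It preserves each complementary domain of $S_i$ and is not supported on $S_i$, so it moves a curve in one of these domains. By Lemma \ref{lem.regions}, that domain contains an $N$-region. Each $S_i$ has finitely many complementary domains, so K\"onig's lemma gives the required end.
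\end{proof}

\subsection{Algebraic characterization of regions}
The next statement is \cite[Proposition 4.2]{BDR} when $N$ is the full or pure mapping class group. The use of commutators with infinite multitwists comes from \cite[Proposition 3.1]{McLeay}, where it is shown that $f^2$ has finite support.

\begin{prop}\label{prop.finite}
An element $f\in G$ lies in $G_\fin$ if and only if its conjugacy class in $G$ is countable.
\end{prop}

\begin{proof}
One direction holds because $G_\fin$ is countable and normal. Suppose that $f$ is not finitely supported, so that it moves a curve outside every principal domain. We can then choose curves $b_i\ne f(b_i)$ and finite-type subsurfaces $A_i$, possibly disconnected, containing $b_i$, $f(b_i)$ and $f^2(b_i)$. We arrange that the $A_i$ are pairwise disjoint, share no boundary curves, and leave every compact set.

Put $k_i=fT_{b_i}^3f^{-1}T_{b_i}^{-3}$. We claim that $k_i$ does not commute with $f$. Write $b=b_i$, and let $\epsilon=\pm1$ record whether $f$ preserves orientation. The equation $fk_if^{-1}=k_i$ rearranges to
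\[T_{f^2(b)}^3\,T_{b^*}^3=T_{f(b)}^{6\epsilon},\qquad\text{where } b^*=T_{f(b)}^{-3\epsilon}(b).\]
By (F1), the curves $f^2(b)$ and $b^*$ do not cross. Comparing multitwists gives $b^*=f(b)$, and hence $b=f(b)$. This contradiction proves the claim.

For each set $I$ of indices, $k_I=\prod_{i\in I}k_i$ is the commutator of $f$ with $\prod_{i\in I}T_{b_i}^3$, so it lies in $N$. If $I\neq J$, then the commutator of $f$ with $k_J^{-1}k_I$ is a product of nontrivial classes supported on distinct $A_i$, and so is nontrivial. Thus the centralizer of $f$ has uncountable index in $N$, and therefore its intersection with $G$ has uncountable index in $G$.
\end{proof}

Two subgroups \emph{virtually commute} if they have commuting finite-index subgroups. We apply this term to elements by way of the cyclic groups they generate.

\begin{defn}
A finitely generated subgroup $H<G_\fin$ is \emph{basic} if it is not virtually abelian and has the following property. Whenever neither of $g_1,g_2\in G_\fin$ virtually commutes with $H$, every finite-index subgroup of $H$ contains an element $h$ such that $g_1$ and $hg_2h^{-1}$ do not virtually commute.
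\end{defn}

\begin{prop}\label{prop.basic}
A finitely generated subgroup $H<G_\fin$ is basic if and only if it has a finite-index subgroup that is supported on a finite-type domain $R_H$ and induces two independent pseudo-Anosov classes there. The domains $R_H$ are exactly the $N$-regions. Basic subgroups $H$ and $L$ virtually commute if and only if $R_H\cap R_L=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $R_H$ exists. Then $H$ is not virtually abelian. If $g_1$ and $g_2$ do not virtually commute with $H$, then $\lambda(g_1)$ and $\lambda(g_2)$ meet $R_H$ by (F3). By Lemma \ref{lem.cross}(1), every finite-index subgroup of $H$ contains some $h$ such that $h\lambda(g_2)$ crosses $\lambda(g_1)$. By (F3), $H$ is basic.

Conversely, let $H$ be basic, and take $H_0$ and $\mu$ as in (F4). There is a component $R$ of $\Sigma\sm\mu$ on which $H_0$ induces two independent pseudo-Anosov classes. Suppose that, for some $f\in H_0$, the lamination $\lambda(f)$ meets another component $V$ of $\Sigma\sm\partial R$. Then $f$ preserves $V$ and moves a curve in it, so $V$ contains an $N$-region by Lemma \ref{lem.regions}. Using Lemma \ref{lem.cross}(2) and passing to a power, we find $g_2\in G_\fin$ supported on $V$ with $\lambda(g_2)$ crossing $\lambda(f)$. In the same way we find $g_1\in G_\fin$ supported on $R$ with $\lambda(g_1)$ crossing $\lambda(f_1)$ for some $f_1\in H_0$. Neither $g_i$ virtually commutes with $H$. But all $H_0$-conjugates of $g_2$ are supported on $V$ and so commute with $g_1$, a contradiction.

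Hence $\lambda(f)\subset\ol R$ for every nontrivial $f\in H_0$. So $H_0$ acts trivially on the other components of $\Sigma\sm\mu$ and does not twist about the curves of $\mu\sm\partial R$. That is, $H_0$ is supported on $R$, and we take $R_H=R$.

The domain $R_H$ is determined by $H$ and is an $N$-region. Given an $N$-region $R$, take $f\in N$ supported and pseudo-Anosov on $R$, and an independent conjugate of $f$ on $R$. Powers of these two elements that lie in $G$ generate a basic subgroup with domain $R$.

If $R_H$ and $R_L$ are disjoint, then $H$ and $L$ virtually commute. Otherwise, take $f\in H$ and $g\in L$ supported and pseudo-Anosov on $R_H$ and $R_L$. Both $\lambda(f)$ and $\lambda(g)$ meet $R_L$. By Lemma \ref{lem.cross}(1), every finite-index subgroup of $L$ contains some $h$ with $h\lambda(g)$ crossing $\lambda(f)$. So $H$ and $L$ do not virtually commute.
\end{proof}

Thus the basic subgroups of $G$, with the map $H\mapsto R_H$, form a system of regions $\vV_G$. Conjugation by $g\in G$ is a permutation of $\vV_G$ that covers $g$.

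\begin{lem}\label{lem.centralizer}
The centralizer of $G_\fin$ in $\Mod^\pm(\Sigma)$ is trivial.
\end{lem}

\begin{proof}
An element of the centralizer preserves every $R_H$, and so fixes the boundary of every $N$-region. Now apply Lemma \ref{lem.determine} and the Alexander method.
\end{proof}

\subsection{Isomorphisms and commensurations}
We are ready to prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $G$ is infinite, $N'$ is nontrivial. By Proposition \ref{prop.finite}, we have $\psi(G_\fin)=G'_\fin$. Being basic and virtually commuting are algebraic conditions in these groups. So, by Proposition \ref{prop.basic}, the map $H\mapsto\psi(H)$ is an isomorphism of systems $\vV_G\to\vV_{G'}$. It intertwines $g$ and $\psi(g)$ for each $g\in G_\fin$.

By Lemma \ref{lem.active}, $\vV_G$ has an active end. Theorem \ref{thm.system} gives a homeomorphism $h$ with $\psi(u)=huh^{-1}$ for all $u\in G_\fin$. For arbitrary $g\in G$ and $u\in G_\fin$,
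\[\psi(g)\psi(u)\psi(g)^{-1}=\psi(gug^{-1})=(hgh^{-1})\psi(u)(hgh^{-1})^{-1}.\]
So $\psi(g)^{-1}hgh^{-1}$ centralizes $G'_\fin$, and is trivial by Lemma \ref{lem.centralizer}. The same lemma gives the uniqueness of $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.comm}]
By Theorem \ref{thm.main}, both $\Mod^\pm(\Sigma)\to\Aut N$ and $\Mod^\pm(\Sigma)\to\Comm N$ are bijective. Uncountable subgroups are non-discrete because $\Mod^\pm(\Sigma)$ is second countable.

Outside any finite-type subsurface there are two crossing separating curves. Their twists generate a nonabelian free subgroup of $\vI(\Sigma)$, whose lower central and derived series have no trivial terms. So all terms of these series for $\vI(\Sigma)$ are non-discrete. Finally, the $k$th term of the Johnson filtration is the kernel of the outer action on the $k$-step nilpotent quotient of $\pi_1\Sigma$. It contains the $k$th term of the lower central series of $\vI(\Sigma)$ \cite{Andreadakis}.
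\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.mcleay}]
Suppose that every finite-type subsurface is displaceable, and let $N$ be a nontrivial normal subgroup. By Lemma \ref{lem.regions} there is an $N$-region $R$. Displacing a finite-type domain $S\supset R$ gives an $N$-region disjoint from $S$. So $N$ is non-discrete, and it is geometric by Corollary \ref{cor.comm}.

Conversely, if $\Sigma$ has a nondisplaceable subsurface of finite type, then $\Mod(\Sigma)$ has a nontrivial free normal subgroup \cite[Theorem 3]{HQR}. We spell out why this suffices for the extended group. Let $F$ be the intersection of this subgroup with its conjugate by an orientation-reversing class. Then $F$ is free and normal in $\Mod^\pm(\Sigma)$. It is nontrivial, since nontrivial normal subgroups cannot commute by Lemma \ref{lem.centralizer}. If $F$ were finitely generated, then by Proposition \ref{prop.finite} it would be supported on a single finite-type domain, contrary to normality. So $F$ has infinite rank.

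Let $H<F$ be basic. Inverting the basis elements of $F$ that are not involved in $H$ gives an infinite torsion subgroup of $\Aut F$ fixing $H$ pointwise. If $F$ were geometric, this would be a group of mapping classes preserving $R_H$. As $\Mod^\pm(R_H)$ is virtually torsion-free, some nontrivial class of finite order would act trivially on $R_H$. This is impossible, because such a class is represented by an isometry of some hyperbolic metric on $\Sigma$ \cite{ACCL}.
\end{proof}

\end{document}
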